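# Finitely many checks suffice: a sharp hom-basis theorem for diagrammatic categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussent, Liu and Malbos state that a stratified presentation of a linear monoidal category yields a hom-basis if each of its normalized strata is confluent. These strata are often infinite. We give a counterexample to the statement and prove a repaired version that needs neither a monomial order nor termination. Our main theorem then replaces the confluence hypothesis, for a general class of presentations, by a finite list of conditions that is necessary and sufficient. As an application, a deformation of the relations of the q-Schur category has hom-bases of the expected size if and only if it has them for webs with at most five boundary points. The number five is optimal.

## 1. Introduction

### Known results

The main theorem of Gaussent, Liu and Malbos [GLM, §4.1] reads as follows. Divide the relations of a linear monoidal category over an integral domain into strata. Choose a monomial order compatible with the first stratum, and normalize each stratum with respect to the earlier ones, in all "active" contexts. If every normalized stratum is left-monomial and confluent, then the irreducible monomials form a hom-basis.

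This condition is only claimed to be sufficient, and it is an infinite condition. Already for the Hecke category the normalization contains infinitely many rules.

The underlying difficulty is that a finite monoidal presentation can have infinitely many critical branchings [GM]. Schelstraete [S] developed a general theory of rewriting modulo, in which the branchings still have to be classified for each presentation. Such classifications give necessary and sufficient criteria for presentations of Hecke type (Elias [E]) and of affine Brauer type (Barbier and Schelstraete [BS]). For deformations of a graded algebra, Cassidy and Shelton [CS] bound the required checks by a homological invariant, which must be computed first.

### New results

**Theorem A.** *The main theorem of [GLM] is false as stated. It becomes true if a context counts as active whenever it makes any term of the rule reducible. The repaired theorem holds over every commutative ring, without a monomial order, and with termination weakened to the existence of normal forms.*

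The precise statements are Proposition 1 and Theorem 2.

Our main result removes the infinite hypothesis. Its terms are defined in §§4–5. Roughly, a presentation is *tiled* if, up to lower terms, each relation either kills a diagram or equates two diagrams, with at most one relation of the second kind for each pair of overlapping first generators. No total monomial order is assumed.

**Theorem B.** *A tiled presentation with finitely many generators and defining relations has finitely many essential overlaps. They depend only on the top diagrams of the relations. Suppose that the classes of these overlaps are complete, which is a finite combinatorial condition. Then, over any nonzero commutative ring, the following are equivalent.*

1. *The normal paths form a hom-basis.*
2. *They are linearly independent in the finitely many hom-spaces that contain an essential overlap.*
3. *The ambiguities given by the essential overlaps are resolvable.*

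*In that case the normalized rules, although possibly infinite in number, form a convergent presentation.*

Theorem 4 proves the same equivalence without the tiling and completeness hypotheses, for a test set that may be infinite. Theorem B does not cover cups and caps, so it does not contain [BS].

The q-Schur category is the main example of [GLM]. A presentation is of *web type* if it has the relations of that category up to arbitrary units and arbitrary lower terms (§6).

**Theorem C.** *In a category of web type, the reduced webs, one for each nonnegative integer matrix with the given margins, span every hom-space. They form a hom-basis if and only if they are linearly independent in all hom-spaces with at most five boundary strands. "Five" cannot be replaced by "four".*

The proofs combine Bergman's relative resolvability [Be], an induction on first letters in the spirit of Anick [A] and Dehornoy–Lafont [DL], and Dehornoy's word reversing [D]. We extend reversing to presentations with a zero and with lower terms.

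## 2. Conventions

Let $K$ be a nonzero commutative ring. An object is a word in the generating objects, and its letters are *strands*. An *arrow* is a whiskered generator $U\otimes g\otimes V$. A *path* is a composable sequence of arrows, written from left to right, and $\varepsilon$ denotes an empty path. Paths are the 2-monomials of [GLM]. Let $KP$ be the free module on the paths; we only add parallel paths.

A *context* is an operation $\Gamma[w]=p(U\otimes w\otimes V)q$, where $p,q$ are paths. The ideal $(R)$ is the span of all $\Gamma[r]$ with $r\in R$. A linear monoidal category given by generators and relations is $KP/I$, where $I$ is generated by the defining relations and the interchange relations.

A *rule* $\ell\to h$ consists of a path $\ell$ and a combination $h$ in which $\ell$ does not occur. We identify it with $\ell-h$. A rewriting step replaces a path $\Gamma[\ell]$ by $\Gamma[h]$.

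## 3. The stratified theorem

We recall the normalization of strata $R_1,\dots,R_n$ from [GLM]. Put $\widehat R_1=R_1$, and let $\nu$ be the normal form map of $\widehat R_1\cup\dots\cup\widehat R_{i-1}$. Let $\alpha:\ell\to h$ be a rule of $R_i$ with $\ell$ irreducible. A context $\Gamma$ is *active* if its paths $p,q$ are irreducible and $\Gamma[\ell]$ is reducible.

The stratum $\widehat R_i$ consists of the nonzero elements $\nu(\Gamma[\alpha])$ for active $\Gamma$, oriented by their leading terms. One omits those obtained from another by applying a context. As in the examples of [GLM], we also keep $\alpha$ when all its terms are irreducible. The following counterexample works whether or not $\alpha$ is kept.

**Proposition 1.** *Over any field there is a finite presentation with two strata that satisfies the hypotheses of the main theorem of [GLM], and in which an irreducible path is zero.*

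*Proof.* Take one generating object and generators $c,d,e,f,s,t,z:1\to1$. Order paths by length and then lexicographically. An arrow further to the left is larger, and on one strand we take an order with $c>e>f$ and $s>t$.

Let $R_1$ consist of the interchange rules, the rules $g\otimes1\to0$ and $1\otimes g\to0$ for all generators $g$, and
$$cd\to ed-fd,\qquad sc\to tc+tf,\qquad sed\to sfd,\qquad ted\to0,\qquad tfd\to z .$$
Let $R_2=\{s\to t\}$. All rules are compatible with the order.

On two or more strands, every combination of nonempty paths reduces to $0$, and so do its reducts. On one strand the only ambiguity of $R_1$ is $scd$, and
$$scd\to tcd+tfd\to ted\to0,\qquad scd\to sed-sfd\to0 .$$
So $R_1$ is confluent.

Active contexts with whiskers give $0$. The other active contexts send $s$ to $psq$, where either $q=cq'$ with $q'$ not beginning with $d$, or $q=edq'$. The letters $s,t$ occur only at the start of the five displayed left sides. Hence the normal form of $p(s-t)q$ is $p\,tf\,q'$ in the first case and $p\,sfd\,q'$ in the second. Thus
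$$\widehat R_2=\{s\to t,\quad tf\to0,\quad sfd\to0\}.$$
This stratum is left-monomial. It is confluent, since its only ambiguity resolves by $sfd\to tfd\to0$.

The path $z$ is irreducible. But in the category $tf=(s-t)c=0$, so $z=tfd=0$. ∎

The context $w\mapsto wfd$ was missed because it makes only the target of $s\to t$ reducible. Including such contexts repairs the theorem, and the order then becomes unnecessary.

**Theorem 2.** *Let $I=(R_1\cup\dots\cup R_n)$, and let $\widehat R_1,\dots,\widehat R_n$ be sets of rules. Let $N_i$ be the set of paths irreducible for $\widehat R_1\cup\dots\cup\widehat R_i$, and put $\nu_0=\mathrm{id}$. Assume for each $i\ge1$ that:*

* *(a) $\widehat R_i$ is confluent;*
* *(b) every $f\in KP$ has some normal form $\nu_i(f)$ for $\widehat R_1\cup\dots\cup\widehat R_i$;*
* *(c) $\widehat R_i$ generates the same ideal as the elements $\nu_{i-1}(p(U\otimes\alpha\otimes V)q)$ with $\alpha\in R_i$ and $p,q\in N_{i-1}$.*

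*Then $N_n$ is a hom-basis of $KP/I$.*

The repaired normalization satisfies (c). Indeed, an inactive context only contributes $\Gamma[\alpha]$ for a rule $\alpha$ that has been kept.

*Proof.* Put $I_i=(R_1\cup\dots\cup R_i)$. We show by induction that $I_i=(\widehat R_1\cup\dots\cup\widehat R_i)$ and $KP=KN_i\oplus I_i$.

Given this for $i-1$, the map $\nu_{i-1}$ is the linear projection with kernel $I_{i-1}$. Modulo $I_{i-1}$, the paths $p,q$ of any context are combinations of elements of $N_{i-1}$. So $\nu_{i-1}(I_i)$ is spanned by the elements in (c). It follows that
$$\nu_{i-1}(I_i)\subseteq(\widehat R_i),\qquad I_i=I_{i-1}+(\widehat R_i).$$
By (b), $KP=KN_i+I_i$.

Let $f\in KN_i\cap I_i$. Then $f=\nu_{i-1}(f)\in(\widehat R_i)$. Two elements that differ by a multiple of $\Gamma[\ell-h]$ become equal when $\Gamma[\ell]$ is replaced by $\Gamma[h]$. Hence $f$ is joined to $0$ by a zigzag of $\widehat R_i$-steps. Both are irreducible, so (a) gives $f=0$. ∎

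## 4. A necessary and sufficient criterion

### Filtered presentations

Let $R=E\sqcup Z$ generate $I$. Each $r\in Z$ has one *side* $\ell_r$. Each $r\in E$ has two sides $\ell_r,\ell'_r$ with different first arrows. Sides are nonempty paths, and all these data are closed under whiskering.

Let $\equiv$ be the congruence on paths generated by $\ell_r\equiv\ell'_r$ for $r\in E$. Write $[w]$ for the *class* of $w$. A class and its paths are *null* if some path of the class has a factor $\ell_r$ with $r\in Z$.

The presentation is *filtered* if the following hold.

* **(F1)** The paths of each class $\mu$ have bounded length. Let $\Lambda(\mu)$ be the maximum.
* **(F2)** Parallel classes carry a well-founded strict partial order $\prec$ that is preserved by contexts.
* **(F3)** For $r\in E$ we have $r=\ell_r-\lambda_r\ell'_r+\text{lower}$, with $\lambda_r\in K^\times$. For $r\in Z$ we have $r=\ell_r+\text{lower}$. Here "lower" means a combination of paths in $\prec$-smaller classes.

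Left-monomial rules with nonempty sources, oriented by a monomial order, are the case $E=\emptyset$. Another case arises when the generators have positive integer weights and the two sides of each $r\in E$ have equal weight. Then $\prec$ can be taken to compare weights.

An *instance* is an element $prq$ with $r\in R$ and $p,q$ paths. Its *level* is $[p\ell_rq]$. Applying relations one at a time gives
$$w=\lambda w'+h+\text{lower}\quad\text{if }w\equiv w',\qquad\quad w=h+\text{lower}\quad\text{if $w$ is null},\tag{1}$$
where $\lambda\in K^\times$ and $h$ is a combination of instances of level $[w]$.

Well-order the generators. Order the arrows with a given source by position and then by generator. This order is preserved by whiskering. After multiplying by a unit, assume for $r\in E$ that $\ell_r$ has the larger first arrow. For every $r\in R$ write $\ell_r=x\,a_r$, and call the arrow $x$ the *head* of $r$.

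Put $w'\sqsubset w$ if $[w']\prec[w]$, or if $w'\equiv w$ and $w'$ is lexicographically smaller. By (F1) and (F2), this order is well-founded and preserved by contexts.

### The normalization

Empty paths are *normal*. A path $xw$ is *normal* if $w$ is normal and there are no $r,t$ such that $r$ has head $x$ and $w\equiv a_rt$. Let $N$ be the set of normal paths.

The lexicographically least path of a non-null class is normal. Otherwise it has the form $pxw$ with $xw\equiv\ell_rt$ and $r$ of head $x$. Then $r\in E$, and $p\ell'_rt$ is a smaller path in the class.

Let $B$ be the set of non-normal paths $\beta=xn$ with $n$ normal. For each $\beta$ choose $r_\beta$ with head $x$ and $t_\beta$ with $a_{r_\beta}t_\beta\equiv n$. By (1), $a_{r_\beta}t_\beta=\lambda n+h+\text{lower}$. Define
$$g_\beta=\lambda^{-1}(r_\beta t_\beta-xh)=\beta+(\text{terms}\sqsubset\beta).$$
The *normalized rules* are $\beta\to\beta-g_\beta$. They terminate, and their irreducible paths are exactly the normal paths. So they form a convergent presentation if and only if $N$ is a hom-basis.

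Each non-normal path is uniquely $p\beta$ with $\beta\in B$: take its shortest non-normal suffix. By unitriangularity, every set $D$ of paths that is downward closed for $\sqsubset$ satisfies
$$KD=K(N\cap D)\ \oplus\bigoplus_{p\beta\in D}K\,pg_\beta .\tag{2}$$
Let $L\subseteq I$ be the span of all $pg_\beta$. It is closed under left multiplication by paths. By (2), $N$ spans $KP/I$, and it is a basis of a given hom-space exactly when $I=L$ there.

### Ambiguities

For a class $\mu$ and a nonempty path $m$, define:

* $I_\mu$, the span of the instances of level $\preceq\mu$;
* $J_\mu$, the span of the instances of level $\prec\mu$ and the instances $prq$ of level $\mu$ with $p\ne\varepsilon$;
* $J(m)$, the sum of $J_{[m]}$ and the span of the instances $rt$ of level $[m]$ whose head is smaller than the first arrow of $m$.

Call $\mu$ *sound* if $I_\mu\subseteq L$.

There are two types of *ambiguity*, each of level $[\ell_rt]$.

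* **Type I** is a tuple $(r,t,r',t')$, where $r,r'$ have the same head and $a_rt\equiv a_{r'}t'$. It is *proper* if $a_rt$ is non-null. It is *resolvable* if $rt-\lambda r't'\in J(\ell_rt)$ for some unit $\lambda$.
* **Type II** is a pair $(r,t)$ with $a_rt$ null. It is *proper* if $t$ is non-null. It is *resolvable* if $rt\in J(\ell_rt)$.

An *extension* of an ambiguity is obtained by whiskering it, multiplying $t,t'$ on the right by a common path, and replacing them by equivalent paths. A *test set* is a set $\mathcal A$ of ambiguities such that every proper ambiguity is resolvable or extends a member of $\mathcal A$. When $E=\emptyset$, Bergman's overlap and inclusion ambiguities give a test set.

**Lemma 3.**

* *(a) Extensions of resolvable ambiguities are resolvable.*
* *(b) If $\mu$ is sound, every ambiguity of level $\mu$ is resolvable.*
* *(c) If $J_\mu\subseteq L$ and all proper ambiguities of level $\mu$ are resolvable, then $\mu$ is sound.*

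*Proof.* Let $\mu=[\ell_rt]$. Multiplying (1) on the left by $r$ gives
$$rt\in K^\times rt'+J_\mu\quad\text{if }t\equiv t',\qquad\quad rt\in J_\mu\quad\text{if $t$ is null}.\tag{3}$$

(a) This follows from (3) and the inclusion $(U\otimes J(m)\otimes V)s\subseteq J((U\otimes m\otimes V)s)$.

(b) Let $x$ be the head of $r$. In type I, write $a_rt=\lambda a_{r'}t'+h+\text{lower}$ by (1), and put $f=rt-\lambda r't'-xh$. In type II, write $a_rt=h+\text{lower}$ and put $f=rt-xh$.

In both cases $f\in I_\mu\subseteq L$. Moreover $f\in KD$, where $D$ consists of the paths in classes $\prec\mu$ and the paths of $\mu$ with first arrow smaller than $x$. This set is downward closed. By (2), $f$ is a combination of elements $pg_\beta$ with $p\beta\in D$. These all lie in $J(\ell_rt)$, and so does $xh$.

(c) We show that $rt\in L$ whenever $[\ell_rt]=\mu$, by induction on the head $x$ of $r$. The induction hypothesis gives $J(\ell_rt)\subseteq L$.

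If $t$ is null, use (3). If $t$ is non-null and $a_rt$ is null, then $(r,t)$ is a proper ambiguity, so $rt\in L$.

Otherwise choose a normal path $n\equiv a_rt$. Then $\beta=xn$ lies in $B$, and $(r,t,r_\beta,t_\beta)$ is a proper ambiguity. Therefore
$$rt\in Kr_\beta t_\beta+J(\ell_rt)=Kg_\beta+J(\ell_rt)\subseteq L.\qquad∎$$

Write $\nu\lhd\mu$ if $\nu\prec\mu$, or if $\mu=\Gamma[\nu]$ for a nontrivial context $\Gamma$. This relation is well-founded. Indeed, composing the contexts along a descending chain gives a $\preceq$-descending sequence, so only finitely many steps are of the first kind. Each step of the second kind lowers the pair ($\Lambda$, number of source strands) lexicographically.

**Theorem 4.** *Let $\mathcal A$ be a test set for a filtered presentation. Every $\lhd$-minimal unsound class is the level of an unresolvable member of $\mathcal A$. The following are equivalent.*

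1. *$N$ is a hom-basis.*
2. *$N$ is linearly independent in each hom-space containing the level of a member of $\mathcal A$.*
3. *Every member of $\mathcal A$ is resolvable.*

*Proof.* Let $\mu$ be a minimal unsound class. Instances of level $\prec\mu$ lie in $L$. If $prq$ has level $\mu$ and $p\neq\varepsilon$, then $rq\in L$ by minimality, so $prq\in L$. Thus $J_\mu\subseteq L$.

By Lemma 3(c), some proper ambiguity of level $\mu$ is unresolvable. It extends a member of $\mathcal A$, of level $\nu$ say, and that member is unresolvable by (a). By (b), $\nu$ is unsound. Since $\mu=\Gamma[\nu]$ for some context $\Gamma$, minimality gives $\nu=\mu$.

This proves the first assertion. So under condition 3 all classes are sound and $I=L$, which is condition 1. Clearly 1 implies 2. Under condition 2, $I=L$ in the hom-spaces concerned, and Lemma 3(b) gives condition 3. ∎

## 5. Finite test sets

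A filtered presentation is *tiled* if the following hold.

* **(T1)** Every generator has nonempty source and target.
* **(T2)** $E$ consists of the interchange relations and the whiskerings of some defining relations. In each of these defining relations, the first arrows of the two sides share a source strand and together use all source strands.
* **(T3)** Each pair of arrows begins the two sides of at most one relation in $E$.

### Reversing and completeness

Let $u,v$ be paths with the same source. In the formal word $u^{-1}v$, repeatedly delete a factor $x^{-1}x$, or replace a factor $x^{-1}y$ by $ab^{-1}$, where $xa$ and $yb$ are the sides of a relation in $E$. Write $(u,v)\curvearrowright(t,t')$ if this leads to $t\,t'^{-1}$. In that case $ut\equiv vt'$ [D, §1].

The factors being replaced never overlap, so by (T3) the result is unique if it exists. By (T2), reversing commutes with whiskering.

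A *node* of a class $\mu$ is a pair $(x,[u])$ with $xu\in\mu$.

* Nodes $(x,[u])$ and $(y,[v])$ are *linked* if $(x,y)\curvearrowright(a,b)$, $u\equiv as$ and $v\equiv bs$ for some $s$. For $x=y$ this says that the nodes are equal.
* A node $(x,[u])$ is *dead* if $u$ is null, or if $u\equiv as$ where $xa$ is the side of a relation in $Z$.

By the definition of $\equiv$, any two nodes of a class are joined by a chain of links, and every null class has a dead node.

A non-null class is *complete* if any two of its nodes are linked. A null class is *complete* if all its nodes are dead. With finitely many generators every class is finite, so completeness of a given class is decidable.

Part (a) of the next lemma is Dehornoy's argument.

**Lemma 5.** *Suppose that all classes with $\Lambda\le n$ are complete, and that $\Lambda[us]\le n$.*

* *(a) If $us\equiv vs'$ is non-null, then $(u,v)\curvearrowright(t,t')$, with $s\equiv ts''$ and $s'\equiv t's''$ for some $s''$.*
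* *(b) If $us$ is null and $s$ is not, then $u=pxa$, where some relation in $Z$ has side $xa'$, and $(a,a')\curvearrowright(t,t')$ with $s\equiv ts''$ for some $s''$.*

*Proof.* (a) Use induction on $\Lambda[us]$. The claim is clear if $u$ or $v$ is empty. Let $u=xu_1$ and $v=yv_1$. Completeness gives $(x,y)\curvearrowright(a,b)$ with $u_1s\equiv as_0$ and $v_1s'\equiv bs_0$. Three applications of the induction hypothesis give
$$\begin{aligned}
(u_1,a)&\curvearrowright(c,c'),& s&\equiv cs_1,& s_0&\equiv c's_1,\\
(b,v_1)&\curvearrowright(d,d'),& s_0&\equiv ds_2,& s'&\equiv d's_2,\\
(c',d)&\curvearrowright(e,e'),& s_1&\equiv es'',& s_2&\equiv e's''.
\end{aligned}$$
Then $(u,v)\curvearrowright(ce,d'e')$, as required.

(b) Let $xa$ be the shortest suffix of $u$ with $xas$ null. The node $(x,[as])$ is dead and $as$ is non-null. So $as\equiv a's'$ for the side $xa'$ of some relation in $Z$. Now apply (a). ∎

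### Overlaps

An *overlap* consists of a side $m=pxa$ of a relation $r$ and a side $xa'$ of a relation $r'$, such that

* $p=\varepsilon$ or $r'\in Z$, and
* $(a,a')\curvearrowright(t,t')$ for some $t,t'$.

Its *class* is $[mt]$. When the chosen sides are $\ell_r$ and $\ell_{r'}$, the overlap gives an ambiguity: $(r,t,r',t')$ if $p=\varepsilon$, and $(r,t)$ otherwise.

The *window* of a whiskered defining relation is the set of strands outside the whiskers. The window of an interchange relation is the set of strands that meet its two generators. In an overlap we compare windows at the source of $x$.

An overlap is *distant* in either of two cases:

* $r$ and $r'$ are both interchange relations;
* one of them interchanges $x$ with an arrow that does not meet the window of the other.

An overlap is *essential* if it is not distant and every strand lies in one of the two windows.

In a non-distant overlap the union of the windows is an interval, and everything outside it is a common whisker. So every non-distant overlap is a whiskering of an essential one.

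An essential overlap is determined by two defining relations, or by one defining relation and one generator, together with the chosen sides and their relative position. Hence **a finite presentation has finitely many essential overlaps**, and they depend only on the sides of the relations.

Consider an overlap with $r\in E$, and let $yb$ be the other side of $r$. We say that the overlap *closes* if the following hold.

* If $r'\in Z$, then the node $(y,[bt])$ is dead.
* If $r'\in E$ has other side $zb'$ and the class is non-null, then $(y,[bt])$ and $(z,[b't'])$ are linked.

An overlap whose class is complete closes. Links and dead nodes persist under whiskering and under right multiplication.

The next lemma disposes of the infinitely many overlaps caused by the interchange law.

**Lemma 6.** *Distant overlaps with $r\in E$ close. All ambiguities given by distant overlaps are resolvable.*

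*Proof.* The case $r=r'$ is trivial, since then $t=t'=\varepsilon$.

Let $\rho$ be a relation with $\ell_\rho=xa$, and with $\ell'_\rho=yb$ if $\rho\in E$. Let $g$ be an arrow that does not meet the window of $\rho$. For a path $w$ occurring in $\rho$, write $wg$ and $gw$ for the two orders of composition. Put $e_x=xg-gx$, $e_y=yg-gy$ and $\mu=[xag]$.

Each $wg-gw$ is a telescoping sum of interchange instances of level $[wg]$. Only the instance that moves $g$ past the first arrow of $w$ has an empty prefix. Since $g\rho\in J_\mu$, summing over the terms of $\rho$ gives
$$\rho g-e_xa+\lambda_\rho e_yb\in J_\mu ,\tag{4}$$
where the last term is absent if $\rho\in Z$.

In any distant overlap with $r\neq r'$, the instance $rt$ is, up to sign, one of $\rho g$, $e_xa$, $e_yb$ for suitable $\rho$ and $g$. If $p=\varepsilon$, then $r't'$ is another of them. To see this, distinguish two cases.

* If both relations are interchanges, take for $g$ their common arrow. Take for $\rho$ the relation that reverses their other two arrows. By (T2), its window does not meet $g$.
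* Otherwise take for $\rho$ the relation that is not an interchange, and for $g$ the extra arrow of the interchange. Reversing $g$ against a path in the window of $\rho$ uses only interchanges.

Suppose $\rho\in E$. The three instances link the nodes $(x,[ag])$, $(y,[bg])$ and $(g,[xa])$ pairwise, so the overlap closes. If two of these instances have the same head, that head is the largest of $x,y,g$. The third instance then has a smaller head, so (4) resolves the ambiguity.

Suppose $\rho\in Z$. Both $(x,[ag])$ and $(g,[xa])$ are dead, so the overlap closes. If $x>g$, the ambiguity has type I and (4) resolves it. If $g>x$, it has type II. Then $\rho g\in J(gxa)$, and (4) again resolves it. ∎

**Proposition 7.** *If the classes of all essential overlaps are complete, then all classes are complete.*

*Proof.* By the hypothesis and Lemma 6, every overlap with $r\in E$ closes. We prove that $\mu$ is complete by induction on $\Lambda(\mu)$. Lemma 5 then applies to $u$ whenever $xu\in\mu$.

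If $\mu$ is non-null, it suffices to show that being linked is transitive. Suppose $(x,[u])$ is linked to $(y,[bs])$ and to $(z,[b's'])$, through relations with sides $xa,yb$ and $xa',zb'$. Then $as\equiv u\equiv a's'$. Lemma 5(a) gives an overlap of these relations with $s\equiv ts''$ and $s'\equiv t's''$. Its class is non-null and it closes. Multiplying by $s''$ links $(y,[bs])$ to $(z,[b's'])$.

If $\mu$ is null, it suffices to show that being dead passes along links. Let $r\in E$ have sides $xa$ and $yb$, and let $(x,[as])$ be dead. If $s$ is null, then $(y,[bs])$ is dead. Otherwise there is an overlap of the side $xa$ with a relation in $Z$ such that $s\equiv ts''$. It comes from Lemma 5(b) if $as$ is null, and from Lemma 5(a) if not. The overlap closes, so $(y,[bs])$ is dead. ∎

**Proof of Theorem B.** Finiteness was shown above. By Proposition 7, all classes are complete. By Lemma 5, every proper ambiguity extends the ambiguity of an overlap. That overlap is distant or is a whiskering of an essential one. By Lemmas 6 and 3(a), the ambiguities of the essential overlaps therefore form a test set. Apply Theorem 4. ∎

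Finiteness of the presentation was used only to count the essential overlaps. The proof of Lemma 3(b) also shows how to test condition 3 of Theorem B: check that each element $f$ defined there reduces to zero under the rules $pg_\beta$. Listing the overlaps requires finitely many reversals; one that fails or does not terminate contributes no overlap.

**Example.** For the Hecke category, put the braid relation in $E$ and the quadratic relation in $Z$. Completeness follows from Matsumoto's theorem and the standard description of descents in a Coxeter group. The essential overlaps have at most four strands. They replace the infinite normalized stratum of [GLM, §4.3] and recover the four-strand bound of [E].

We need one more consequence of completeness.

**Lemma 8.** *Suppose all classes are complete. Then each non-null class contains exactly one normal path, and null classes contain none. Any representatives of the non-null classes span, and they are independent in a hom-space if and only if the normal paths are. A class $\mu$ is sound if and only if the representatives of the non-null classes $\preceq\mu$ are independent modulo $I_\mu$.*

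*Proof.* Let $xu$ be normal. By induction $u$ is non-null. So the node $(x,[u])$ is not dead, and $xu$ is non-null.

Let $xu\equiv yv$ be normal. If $x\ne y$, the relation linking the two nodes makes the path with the larger first arrow non-normal. So $x=y$ and $u\equiv v$, and $u=v$ by induction.

By (1) and (2), a representative of a class $\nu$ is congruent modulo $I_\nu$ to a unit times the normal path of $\nu$, plus lower normal paths. The change of representatives is thus triangular and invertible.

Finally, apply (2) to the set of paths in classes $\preceq\mu$. The second summand lies in $I_\mu$. So $I_\mu\subseteq L$ exactly when $I_\mu$ meets the first summand trivially. ∎

## 6. The five-point theorem for webs

Strands are now labelled by positive integers. The generators are the merges $M_{i,j}:(i,j)\to(i+j)$ and the splits $S_{i,j}:(i+j)\to(i,j)$, both of weight $ij$. Classes are ordered by weight.

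Write $u\sim v$ for a relation $u=\lambda v+(\text{terms of smaller weight than }u)$ with $\lambda\in K^\times$. A presentation is of *web type* if it consists of the interchange relations and one relation of each of the following forms for each choice of positive labels:

* **(W1)** $(M_{i,j}\otimes1)M_{i+j,k}\sim(1\otimes M_{j,k})M_{i,j+k}$;
* **(W2)** $S_{i+j,k}(S_{i,j}\otimes1)\sim S_{i,j+k}(1\otimes S_{j,k})$;
* **(W3)** $M_{i,j+k}S_{j,i+k}\sim(1\otimes S_{j,k})(M_{i,j}\otimes1)(S_{j,i}\otimes1)(1\otimes M_{i,k})$;
* **(W4)** the left–right mirror image of (W3);
* **(W5)** $S_{i,j}M_{i,j}\sim0$.

Put (W5) in $Z$ and the others in $E$. This presentation is tiled. A *reduced web* is a non-null path.

We enlarge $Z$. For $i,l\ge0$ and $j,k>0$, consider the path
$$S_{i+j,k+l}\,(S_{i,j}\otimes S_{k,l})\,(1\otimes M_{j,k}\otimes1),\tag{5}$$
where splits with a zero label are omitted. By (W2) and interchange, it is equivalent to a path containing $S_{j,k}M_{j,k}$. By (1), some combination of instances of its level equals the path (5) plus lower terms. Add these combinations to $Z$. This changes neither $I$, nor the null classes, nor any $I_\mu$.

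### Completeness

Fix a target $Y=(y_1,\dots,y_m)$. A *state* on $X=(x_1,\dots,x_n)$ is a sequence of multisets $(A_1,\dots,A_n)$, called blocks, with $|A_i|=x_i$, whose union consists of $y_j$ copies of $j$ for each $j$. States correspond to nonnegative integer matrices with margins $X$ and $Y$.

Write $A<B$ if $\max A<\min B$, and $A\ge B$ if $\min A\ge\max B$. An arrow sends a state on its target to a state on its source, or to $0$:

* $S_{i,j}$ replaces adjacent blocks $A,B$ by $A\cup B$ if $A<B$, and gives $0$ otherwise;
* $M_{i,j}$ replaces a block by the pair $A,B$ with that union, $|A|=i$ and $A\ge B$.

These maps are injective where nonzero. Let $e$ be the state on $Y$ whose $j$-th block consists of the copies of $j$. For a path $w$ with target $Y$, put $\varphi(w)=w\cdot e$.

The bijection in the next lemma is the type A case of results of Elias and Ko [EK]. We give a direct proof because we also need completeness.

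**Lemma 9.** *A path $w$ is null if and only if $\varphi(w)=0$. The map $\varphi$ is a bijection from non-null classes to states. All classes are complete.*

*Proof.* We use four observations.

*(i) The two sides of each relation in $E$ act equally, and the side of (W5) acts as zero.* Both sides of (W1) cut a block into $A\ge B\ge C$. Both sides of (W2) unite $A,B,C$ if $A<B<C$, and give $0$ otherwise. For (W3), write the state on the target as $(B,A\cup C)$ with $|A|=i$ and $A\ge C$. Both sides give $(A,B\cup C)$ if $B<C$, and $0$ otherwise. Relation (W4) is symmetric, and interchange and (W5) are clear.

*(ii) Every state is a value of $\varphi$.* Give a state a weight by summing over pairs of its elements. A pair in one block counts $1$ if its elements differ and $0$ otherwise. A pair in different blocks counts $0$, $1$ or $2$ according as the left element is smaller, equal or larger. Each arrow raises this weight by its own weight. A state that is in the image of no arrow has constant, strictly increasing blocks, so it is $e$. Now use induction on the weight.

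*(iii) A state in the images of two arrows $x\ne y$ is in the image of the sides of the relation in $E$ that begins with $x$ and $y$.* This is immediate for interchange, (W1) and (W2). For (W3), the state is $(A,B\cup C)$ with $A\ge B\cup C$ and $B<C$, so it is the image of $(B,A\cup C)$. Relation (W4) is symmetric.

*(iv) If an arrow $x$ sends a state to $0$, the state is in the image of a path $a$ such that $xa$ has the form (5).* Here $x$ is a split, acting on blocks $A,B$ with $\max A\ge\min B$. Take for $j$ the multiplicity of $\max A$ in $A$, and for $k$ the multiplicity of $\min B$ in $B$.

By (i), $\varphi$ is constant on classes and vanishes on null classes. We show by induction on the weight that paths with the same nonzero value are equivalent. Weight zero is trivial. Let $\varphi(xu)=\varphi(yv)\ne0$ and $(x,y)\curvearrowright(a,b)$. By (ii), (iii) and injectivity, there is $s$ with $\varphi(u)=\varphi(as)$ and $\varphi(v)=\varphi(bs)$. By induction, $u\equiv as$ and $v\equiv bs$. So $xu\equiv yv$, and the two nodes are linked.

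If $\varphi(xu)=0\ne\varphi(u)$, then (iv) now gives $u\equiv as$ with $xa$ of the form (5). Hence every path with value $0$ is null, and every node of a null class is dead. ∎

**Lemma 10.** *If the class of an essential overlap has $n\ge3$ source strands, then it has at most $5-n$ target strands.*

*Proof.* The window of a relation in $Z$ starts as the single source strand of a split. So if an essential overlap involves such a relation, the other relation is not an interchange. That relation also contains a split and has no whiskers. The source then has at most two strands.

Thus $r,r'\in E$ and $p=\varepsilon$. Let $x,y,z$ be the first arrows of their sides. Their sources cover all $n$ strands and are connected by shared strands. Hence all $n-1$ merges out of the source occur among $x,y,z$. It follows that $n\le4$ and that at most $4-n$ of these arrows are splits.

Let $T$ be a path of $n-1$ merges that joins all strands. If none of $x,y,z$ is a split, put $w=T$. Otherwise put $w=TS_{i,j}$. The state $\varphi(w)$ then lists $j$ copies of $2$ followed by $i$ copies of $1$, and we choose $i$ so that this state is in the image of the given split.

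In both cases $[w]$ is non-null and contains paths beginning with each of $x,y,z$. By completeness and Lemma 5(a), $w\equiv mts$ for some $s$, where $[mt]$ is the class of the overlap.

So $[mt]$ is non-null. It contains paths beginning with each merge, so its state satisfies $A_1\ge\dots\ge A_n$. Therefore $mt\equiv Ts'$ for some $s'$, and $Ts's\equiv w$. Completeness allows us to cancel $T$. Hence $s'$ is empty, or $n=3$ and $s'=S_{i,j}$. ∎

### Proof of Theorem C

Spanning follows from Lemmas 8 and 9. Suppose the reduced webs are not a hom-basis, and let $\mu$ be a $\lhd$-minimal unsound class. By Theorem 4 and the proof of Theorem B, $\mu$ is the class of an essential overlap.

Now turn all diagrams upside down, that is, reverse paths and exchange merges with splits. This exchanges (W1) with (W2) and preserves the families (W3), (W4) and (W5). So it gives another presentation of web type.

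The flip preserves $\lhd$, null classes and the modules $I_\mu$. By Lemma 8 it preserves soundness. Hence the flip of $\mu$ is a minimal unsound class of the flipped presentation, and it too is the class of an essential overlap.

Apply Lemma 10 to $\mu$ and to its flip. Either the source and target of $\mu$ both have at most two strands, or together they have at most five. So $\mu$ has at most five boundary strands. Since $\mu$ is unsound and $I_\mu\subseteq I$, the reduced webs in its hom-space are dependent. This proves the criterion.

For optimality, take $K=\mathbb Q$ and no lower terms. Take all units equal to $1$, except $-1$ in (W1) with $(i,j,k)=(1,2,1)$. This relation occurs exactly once in the pentagon of merge trees $(1,1,1,1)\to(4)$. So the reduced web of that hom-space equals its negative and is zero.

It remains to see that nothing fails with at most four boundary strands. Each hom-space is a direct sum over classes. A non-null class contributes one dimension if no instance of (W1) has that level.

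A side of (W1) produces three weakly decreasing elements in three different blocks. No arrow can unite two blocks containing these elements without giving $0$. So a non-null path containing a side of (W1) has at least three source strands. The only remaining case has three source strands and one target strand. There the non-null class consists of two paths with one relation, and it also contributes one dimension. ∎

### The q-Schur category

Brundan [Br, §1 and Theorem 2] constructs the q-Schur category over $\mathbb Z[q,q^{-1}]$. Its hom-spaces are free, with bases indexed by the matrices above. It is generated by merges and splits, subject to associativity, coassociativity and either of two equivalent, mirror-image square-switch relations.

In that category (W1) and (W2) hold exactly, and $S_{i,j}M_{i,j}$ is a multiple of the identity. The square-switch relation with parameters $(i,j+k,j,i)$ reads
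$$M_{i,j+k}S_{j,i+k}=\sum_{s=0}^{\min(i,j)}{-k\brack s}_q(1\otimes S_{j-s,k+s})(M_{i,j-s}\otimes1)(S_{j,i-s}\otimes1)(1\otimes M_{i-s,k+s}).$$
The weight of the $s$-th term is that of the left side minus $2s(k+s)$. So this relation has the form (W3), and its mirror image has the form (W4).

The web-type category with these relations maps onto the q-Schur category. Its reduced webs, one per class, span each hom-space, and their number equals the rank of the image. Hence the map is an isomorphism and they form a hom-basis. Bases given by reduced expressions go back to Williamson [W]; see also [EK].

Consequently the rules $g_\beta$ of §4 form a convergent presentation of the q-Schur category. The normal web of a matrix is found by repeatedly removing from its state the least arrow in whose image it lies. This presentation uses a different order from the one in [GLM], and its proof needs neither the theorem refuted in Proposition 1 nor computer algebra.
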